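\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hoch}{\operatorname{Hoch}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\sc The $E_2$-algebras of derived modifications:\\ a classification, and the case of the identity functor}
\author{Claude}
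\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Panero and Shoikhet attached a complex $C^\bullet(C,D)(F,F)(\id,\id)$ to a strong functor $F$ of $\k$-linear or dg bicategories. They proved that it is an $E_2$-algebra, and conjectured that it is an $E_3$-algebra for $F=\Id$.

We determine, over any field, exactly which $E_2$-algebras arise. For $\k$-linear bicategories, they are those having a non-negatively graded model in which all braces with an argument of degree $0$ vanish. For dg bicategories, they are the pro-nilpotent extensions of commutative dg algebras.

For monoidal dg categories with $\End(e)=\k$, we prove that the identity functors of non-strict categories already give all the algebras given by arbitrary functors. We also construct a finite-dimensional $\k$-linear monoidal category for which the complex of the identity functor has a non-zero Gerstenhaber bracket. Thus the $E_2$-structure does not extend to an $E_3$-structure in the generality in which this was conjectured. These counterexamples do not concern strict categories.
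}\end{center}}

\section*{\sc Introduction}

\subsection{}
Let $\k$ be a field, and let $F\colon C\to D$ be a strong functor of small $\k$-linear or dg bicategories. Panero and Shoikhet [PS] defined the complex of derived modifications of the identity transformation of $F$,
$$C^\bullet(F)=C^\bullet(C,D)(F,F)(\id,\id).$$
It enlarges the Davydov--Yetter complex [D], [Y], so that morphisms can be deformed along with the monoidal constraints.

Batanin and Davydov [BD] showed that an $n$-commutative cosimplicial monoid totalizes to an $E_{n+1}$-algebra. They deduced that the Davydov--Yetter complex of a monoidal functor is an $E_2$-algebra, and that of an identity functor is an $E_3$-algebra. By the same method, $C^\bullet(F)$ is an $E_2$-algebra [PS, Theorem 5.6]. The method does not give an $E_3$-structure on $C^\bullet(\Id_C)$, whose existence is conjectured in [PS].

Later Shoikhet [Sh] constructed a contractible $3$-operad and announced that it acts on these complexes for all dg bicategories, deferring the action to a sequel. A different complex for monoidal dg categories is studied in [PT], and the $\infty$-categorical higher Deligne conjecture is proved in [Lu, Section 5.3].

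\subsection{}
Our first two results sharpen [PS, Theorem 5.6] to a necessary and sufficient condition, with no assumption on connectivity, augmentation, finiteness or characteristic.

We present $E_2$-algebras as dg algebras with braces $x\{y_1,\dots,y_k\}$, $k\ge1$; see Section \ref{se2}. A {\it model} of an $E_2$-algebra is an $E_2$-algebra quasi-isomorphic to it. We say that $B$ is {\it pro-nilpotent over $R$} if it has dg ideals $I_1\supset I_2\supset\cdots$, with respect to all the operations, such that $B=\lim B/I_m$, the braces of $R=B/I_1$ vanish, and each $I_1/I_m$ is nilpotent as an associative algebra. Then $R$ is a commutative dg algebra. No nilpotence is asked of the braces.

Below, $C_0$ is a fixed strict $\k$-linear monoidal category, defined in Section \ref{sreal}.

\begin{mainthm}\label{tlin}
For an $E_2$-algebra $B$ the following are equivalent:
\begin{itemize}
\item[(i)] $B\simeq C^\bullet(F)$ for a strong functor $F$ of $\k$-linear bicategories;
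\item[(ii)] $B\simeq C^\bullet(F)$ for a strict functor $F\colon C_0\to D$ of strict $\k$-linear monoidal categories;
\item[(iii)] $B$ has a model in degrees $\ge0$ in which every brace with an argument of degree $0$ vanishes.
\end{itemize}
\end{mainthm}

\begin{mainthm}\label{tdg}
For an $E_2$-algebra $B$ the following are equivalent:
\begin{itemize}
\item[(i)] $B\simeq C^\bullet(F)$ for a strong functor $F$ of dg bicategories;
\item[(ii)] $B\simeq C^\bullet(F)$ for a strict functor $F\colon C_0\to D$ of strict monoidal dg categories;
\item[(iii)] $B$ has a model which is pro-nilpotent over some commutative dg algebra.
\end{itemize}
\end{mainthm}

For example, every $E_2$-algebra with $H^{>0}(B)=0$ occurs in Theorem \ref{tdg} (Corollary \ref{cconn}). The Hochschild cochain complex of $\k[x]$ does not (Remark \ref{rnon}).

\subsection{}
One expects identity functors to give a much smaller class of algebras. For the complex defined in [PS] this is not so. We denote the monoidal unit by $e$.

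\begin{mainthm}\label{tid}
For an $E_2$-algebra $B$ the following are equivalent:
\begin{itemize}
\item[(i)] $B\simeq C^\bullet(F)$ for a strong functor $F\colon C\to D$ of monoidal dg categories with $\End_D(e)=\k$;
\item[(ii)] $B\simeq C^\bullet(\Id_C)$ for a monoidal dg category $C$ with $\End_C(e)=\k$;
\item[(iii)] $B$ has a model which is pro-nilpotent over $\k$.
\end{itemize}
\end{mainthm}

In particular, the chain algebra of the double loop space of any $2$-connected space is of the form $C^\bullet(\Id_C)$. The conjecture fails for ordinary linear categories as well.

\begin{mainthm}\label{tex}
Over any field there is a $\k$-linear monoidal category $C$, with eight objects, finite-dimensional Hom spaces and $\End(e)=\k$, such that the Gerstenhaber bracket
$$H^3(C^\bullet(\Id_C))\otimes H^3(C^\bullet(\Id_C))\to H^5(C^\bullet(\Id_C))$$
is non-zero. Hence the $E_2$-structure on $C^\bullet(\Id_C)$ does not extend to an $E_3$-structure, even up to quasi-isomorphism.
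\end{mainthm}

Theorems \ref{tid} and \ref{tex} concern the complex exactly as it is defined in [PS], including the bicategorical relations imposed there on cochains. They show that the action announced in [Sh] cannot extend the $E_2$-structure for all non-strict categories, unless this definition is changed. The relations make the complex sensitive to monoidal equivalences, and they also affect the description of $H^3$ in [PS, Theorem 6.3]; see Remark \ref{rh3}.

For strict categories the relations are void, and we neither prove nor disprove the conjecture in that case. Nor do we classify the algebras $C^\bullet(\Id_C)$ for $\k$-linear $C$, or for $\End(e)\ne\k$.

\subsection{}
The realization statements are in the spirit of the theorems of Kan--Thurston [KT] and McDuff [McD], and we also use an acyclic group. Their closest algebraic predecessor is Young's theorem [Yo], which builds on [GV] and [Ka]: an augmented $E_2$-algebra is equivalent to the cobar construction of its bar construction. We use this theorem. To pass from it to cosimplicial monoids, and to dispense with the augmentation, we use the two-sided bar construction and, in the linear case, Chen's reduction of it [Ch].

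\subsection{\sc Organisation of the paper}
Section \ref{srem} recalls the definitions and proves that conditions (iii) are necessary. In Section \ref{sreal} we realize any $1$-commutative cosimplicial monoid by a monoidal functor. In Section \ref{sbar} we construct such monoids from $E_2$-algebras, and prove Theorems \ref{tlin} and \ref{tdg}. Theorems \ref{tid} and \ref{tex} are proved in Sections \ref{sid} and \ref{sex}. The last section depends only on Section \ref{srem}.

\section{\sc The complex $C^\bullet(F)$ and its $E_2$-structure}\label{srem}
Differentials have degree $+1$, commutation is understood in the graded sense, and totalizations are formed with direct products.

\subsection{\sc Reminder on $E_2$-algebras}\label{se2}
We use the $E_2$-operad $\mathcal S_2$ of McClure and Smith [MS], with signs as in [Yo]. Its algebras are the homotopy Gerstenhaber algebras of [GV]: unital dg algebras with braces $x\{y_1,\dots,y_k\}$ of degree $-k$, which vanish if an argument is $1$. Of the defining identities we need explicitly only
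\begin{equation}\label{dist}
(xx')\{y_1,\dots,y_k\}=\sum_{i=0}^k\pm\, x\{y_1,\dots,y_i\}\,x'\{y_{i+1},\dots,y_k\},
\end{equation}
where $x\{\,\}=x$. The Gerstenhaber bracket is the graded commutator of $x\{y\}$.

We also use non-unital algebras. Two unital $E_2$-algebras which are quasi-isomorphic as non-unital ones are quasi-isomorphic as unital ones [Lu, Theorem 5.4.4.5].

\subsection{\sc Cosimplicial monoids}
A {\it cosimplicial monoid} $X$ is a cosimplicial unital dg algebra. It is {\it $1$-commutative} [BD] if the images of $X(\varphi)$ and $X(\psi)$ in $X^n$ commute whenever $\max\varphi\le\min\psi$. An example is $X^n=H^{\otimes n}$ for a dg bialgebra $H$.

Let $N^n\subset X^n$ be the intersection of the kernels of the codegeneracies, and let $u$ be a symbol of degree $1$. Then $\Tot X=\prod_nN^nu^n$ is a dg algebra, with
$$
d_{\rm tot}(xu^n)=(dx)u^n+(-1)^{|x|}(\partial x)u^{n+1},\qquad
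(xu^m)(yu^n)=(-1)^{m|y|}(x\cup y)u^{m+n}.
$$
Here $\partial=\sum(-1)^i\partial^i$, and $x\cup y$ is the product of the images of $x$ and $y$ under the front and the back face. A map of cosimplicial monoids is a {\it Tot-equivalence} if it induces a quasi-isomorphism on $\Tot$. Every levelwise quasi-isomorphism is one.

A $1$-commutative $X$ is a non-symmetric operad with multiplication $1\in X^2$. For $x\in X^m$ and $y\in X^n$ one puts
$$x\circ_iy=X(\varphi)(x)\cdot X(\psi)(y)\in X^{m+n-1},$$
where $\psi(j)=i-1+j$, and $\varphi(j)$ is $j$ for $j<i$ and $j+n-1$ for $j\ge i$. The $E_2$-structure of [BD] is the one attached to this multiplicative operad, see [BB]. Thus $x\{y_1,\dots,y_k\}$ is the signed sum of the order-preserving insertions of the $y_j$ into $x$. In particular, for $a\in N^1$ and $y\in N^n$,
\begin{equation}\label{arity1}
(au)\{yu^n\}=(-1)^{|a|}(a_{0n}y)u^n,\qquad (au)\{y_1,\dots,y_k\}=0\quad(k\ge2),
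\end{equation}
where $a_{0n}$ is the image of $a$ under the map $[1]\to[n]$ with values $0,n$.

\begin{lemma}\label{lnec}
Let $X$ be $1$-commutative. Every brace of $\Tot X$ with an argument in $X^0$ vanishes, and $\Tot X$ is pro-nilpotent over $X^0$.
\end{lemma}
\begin{proof}
Nothing can be inserted into $r\in X^0$. For $x\in N^m$ we have $x\circ_ir=0$, as $\varphi$ is then a codegeneracy. So a non-zero brace of $x\in N^n$ and $y_j\in N^{n_j}$ has $n,n_j\ge1$. It lies in $N^p$ with $p=n+\sum(n_j-1)\ge\max(n,n_1,\dots,n_k)$. Hence the subspaces $I_m=\prod_{n\ge m}N^nu^n$ are dg ideals. They satisfy $I_aI_b\subset I_{a+b}$, and the claim follows.
\end{proof}

\subsection{\sc The cosimplicial monoid $X(F)$}\label{sxf}
A {\it column} of length $k\ge0$ in $C$ is a string $f_0\to\dots\to f_k$ of vertically composable $2$-morphisms. A cochain $\Psi\in\hat X^n(F)$ takes $n$ horizontally composable columns, of any lengths, and is multilinear in their arrows. Its value is a $2$-morphism of $D$, from the composite of the $F$-images of the initial terms of the columns to that of their final terms. Each arrow contributes $1$ to the degree.

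The differential $d$ is the sum of the internal differential and the Hochschild differentials of the $n$ columns. The product cuts each column in two in all ways, and composes the two values vertically. An inner coface merges two adjacent columns by the sum over shuffles. An outer coface whiskers by a column of length $0$, and vanishes on longer columns. A codegeneracy inserts a column of length $0$ at an identity $1$-morphism. Values are rebracketed by the constraints when necessary.

The subalgebra $X^n(F)\subset\hat X^n(F)$ is cut out by the {\it bicategorical relations}, which are void for strict functors of strict categories. We need them explicitly only for the identity functor of a monoidal category. There the definition in [PS, Lemma 3.9 and Section 4.3] reads as follows.

\begin{itemize}
\item[(R)] Take strings $\sigma^1,\dots,\sigma^r$ of the same length $k$, and bracketings $b_0,\dots,b_k$ of $r$ factors, in which extra unit factors are allowed. Form the column whose $i$-th term is the $b_i$-bracketed product of the $i$-th terms, and whose $i$-th arrow is $\sigma^1_i\otimes\dots\otimes\sigma^r_i$ combined with the coherence isomorphism from $b_{i-1}$ to $b_i$. Use it as one argument of $\Psi$, the others being fixed. The value, transported from $b_0$ and $b_k$ to a fixed bracketing, is independent of $b_0,\dots,b_k$.
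\end{itemize}

The cosimplicial monoid $X(F)$ is the relative totalization $Rp_*A(C,D)(F,F)(\id,\id)$ of [PS]. Its Moore complex is $C^\bullet(F)$, and it is $1$-commutative [PS, Propositions 2.7 and 5.4]. The latter is stated there for $\k$-linear bicategories; it expresses the interchange law in $D$, and the proof is the same in the dg case. From now on we pass to the normalized complex and write $C^\bullet(F)=\Tot X(F)$.

We have $X^0(F)=\prod_x\End_D(\id_{Fx})$. In the $\k$-linear case $C^\bullet(F)$ lies in degrees $\ge0$, and its degree $0$ part is $X^0(F)$. Hence Lemma \ref{lnec} proves (i)$\Rightarrow$(iii) in Theorems \ref{tlin}, \ref{tdg} and \ref{tid}. The implications (ii)$\Rightarrow$(i) are trivial, so in each theorem it remains to prove (iii)$\Rightarrow$(ii).

\section{\sc From cosimplicial monoids to monoidal functors}\label{sreal}

\subsection{\sc The category $C_0$}\label{sw}
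Let $G$ be the discrete group of compactly supported homeomorphisms of $\mathbb R$. By Mather's theorem [Ma], $H_i(G;\mathbb Z)=0$ for $i>0$. Enumerate $\mathbb Q$, and compare two elements of $G$ by their values at the first rational number where they differ. This is a left-invariant total order on $G$.

A {\it word} is a non-empty sequence $S=(\gamma_1,\dots,\gamma_r)$ of {\it letters} $\gamma_i\in G_{>1}$. It has length $|S|=r$ and {\it weight} $\gamma_1\cdots\gamma_r$. Write $S\le S'$ if $S'$ is obtained by factorizing the letters of $S$. The partial products of a word strictly increase, so such a factorization is unique. It defines an injection $[\,|S|\,]\to[\,|S'|\,]$ preserving the endpoints.

Let $W$ consist of the pairs $(S,m)$, where $S$ is a word and $m\ge1$, together with an isolated element $e$ of length $0$ and weight $1$. Put
$$
(S,m)\le(S',m')\iff S\le S',\ m\ge m';\qquad (S,m)(S',m')=(SS',\min(m,m')).
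$$
This is a monoidal poset with unit $e$.

Let $A$ be a lax monoidal functor from $W$ to unital dg algebras. Define a strict monoidal dg category $D(A)$ with the set of objects $W$ by
$$D(A)(w,w')=A(w')\ \text{ if }w\le w',\qquad D(A)(w,w')=0\ \text{ otherwise}.$$
The composite $a\circ b$ is the product of $a$ with the image of $b$. The tensor product is given by the algebra maps $A(v)\otimes A(w)\to A(vw)$. This is a monoidal version of the algebra of a diagram from [GS]. We put $C_0=D(\k)$, the linearization of $W$. The units of the algebras $A(w)$ give a strict monoidal functor $C_0\to D(A)$.

\subsection{\sc The realization}
Let $\dots\to X_2\to X_1$ be a tower of surjections of $1$-commutative cosimplicial monoids, and let $X=\lim X_m$. Put
$$A(S,m)=X_m^{|S|},\qquad A(e)=X^0.$$
The products $\cup$ are algebra maps by $1$-commutativity, and they make $A$ lax monoidal. Let $F\colon C_0\to D=D(A)$ be the resulting functor. If $X^0=\k$, let $F_+\colon (C_0)_+\to D_+$ be obtained by adjoining to both categories a new isolated unit object with endomorphisms $\k$.

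\begin{prop}\label{preal}
There is a Tot-equivalence $X\to X(F)$. If $X^0=\k$, there is also a Tot-equivalence $X\to X(F_+)$.
\end{prop}
\begin{proof}
The weight is constant along a non-zero column. So $X^n(F)$ is a product of complexes indexed by $\gamma=(\gamma_1,\dots,\gamma_n)\in G_{\ge1}^n$. Let $W_{\gamma_j}\subset W$ be the subposet of weight $\gamma_j$, and let $\nu(\gamma)$ be the number of $j$ with $\gamma_j\ne1$.

Consider the functor $(w_1,\dots,w_n)\mapsto A(w_1\cdots w_n)$ on $\prod_jW_{\gamma_j}$. The factor indexed by $\gamma$ is the complex of maps to this functor from the tensor product of the bar resolutions of the constant functors $\k$ on the $W_{\gamma_j}$. Hence it computes the homotopy limit. The one-letter word is the least word of its weight, and the diagonal is cofinal in a power of $\mathbb N$. So this homotopy limit is $\holim_mX_m^{\nu(\gamma)}\simeq X^{\nu(\gamma)}$. We obtain a levelwise quasi-isomorphic cosimplicial submonoid
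$$\tilde X^n=\prod_{\gamma\in G_{\ge1}^n}X^{\nu(\gamma)}\ \subset\ X^n(F).$$
Its elements are supported on columns of length $0$. The value of $(a_\gamma)$ at objects $w_1,\dots,w_n$ of weights $\gamma$ is the image of $a_\gamma$ in $A(w_1\cdots w_n)$.

The codegeneracies $X^n\to X^{\nu(\gamma)}$, collapsing the edges with $\gamma_j=1$, define a map of cosimplicial monoids $X\to\tilde X$. A codegeneracy of $\tilde X$ inserts $1$ into $\gamma$. Therefore the $n$-th normalized term of $\tilde X$ is $\prod_{G_{>1}^n}X^n$. The map $\Tot X\to\Tot\tilde X$ is thus obtained by applying $\Hom_\Delta(-,X)$ to the projection $Q\to P$, where
$$Q_n([l])=\k\big[G_{>1}^n\times\Delta([n],[l])\big]$$
and $P([l])$ is the normalized chain complex of $\Delta^l$. Both $P$ and $Q$ are complexes of projective cosimplicial vector spaces, and $P$ resolves the constant object $\k$.

Order $G\times[l]$ by declaring $(\gamma,i)<(\gamma',j)$ if $\gamma<\gamma'$ and $i\le j$. This poset is directed, hence contractible, and $G$ acts on it freely. The complex $Q([l])$ is the complex of $G$-coinvariants of its normalized chains. So its homology is $H_\bullet(G;\k)=\k$. Thus $Q\to P$ is a map between projective resolutions of $\k$ lifting the identity. It is a homotopy equivalence, and so is $\Tot X\to\Tot\tilde X$.

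For $F_+$ we get in the same way a submonoid $\tilde X_+$, with $G_{\ge1}$ replaced by this monoid with a new unit adjoined. Its normalized complex is the non-normalized complex of $\tilde X$. The map $\Tot X\to\Tot\tilde X_+$ is the previous map followed by the inclusion of normalized into all cochains.
\end{proof}

For a constant tower of monoids concentrated in internal degree $0$, the category $D$ is $\k$-linear.

\section{\sc From $E_2$-algebras to cosimplicial monoids}\label{sbar}

\subsection{\sc Reminder on the bar and cobar constructions}
Let $B$ be an $E_2$-algebra. We regard it as non-unital, and form the bar construction $H=\bigoplus_{p\ge0}(B[1])^{\otimes p}$, with
$$d[b_1|\cdots|b_p]=-\sum_{i\ge1}(-1)^{m_i}[\cdots|db_i|\cdots]+\sum_{i\ge2}(-1)^{m_i}[\cdots|b_{i-1}b_i|\cdots],$$
where $m_i=\sum_{j<i}(|b_j|+1)$. Let $\bar H$ be the part with $p\ge1$. By [GV], $H$ is a dg bialgebra for the product
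\begin{equation}\label{gv}
[x_1|\cdots|x_p]\cdot[y_1|\cdots|y_q]=\sum\pm\,[\,y\cdots|x_1\{y\cdots\}|y\cdots|x_p\{y\cdots\}|y\cdots],
\end{equation}
in which the $y_j$ keep their order and any of their groups may be empty.

A {\it twisting cochain} is a degree $1$ map $t$ from $H$ to a dg algebra, with $t(1)=0$ and $[d,t]=t^2$ in the convolution algebra. The cobar construction $\Omega H$ carries the universal one. It is the direct sum version of $\Tot H^{\otimes\bullet}$, and its braces are those of [Ka], [Yo]. Let $\bar\Omega H$ be its augmentation ideal. The inclusion $B\to\bar\Omega H$ of one-letter words is a quasi-isomorphism of complexes.

\begin{theorem}[Young {[Yo, Section 3]}]\label{tyoung}
There are quasi-isomorphisms of non-unital $E_2$-algebras $B\leftarrow\tilde\Omega H\to\bar\Omega H$, natural in $B$. Here $\tilde\Omega$ is left adjoint to the bar construction with values in conilpotent dg bialgebras.
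\end{theorem}

\subsection{\sc A two-sided construction}
Let $\varepsilon\colon B\to R$ be a unital map of $E_2$-algebras, where $R$ has zero braces. Define a twisting cochain $\tau\colon H\to R$ by $\tau[b]=\varepsilon(b)$, and by $0$ on words of other lengths. By \eqref{gv}, $\tau(\bar H\cdot\bar H)=0$.

Consider the tensor product of graded cosimplicial monoids
$$Y^n=R^{\otimes(n+1)}\otimes H^{\otimes n}.$$
It is $1$-commutative, as the first factor is commutative. We compute in the convolution algebra $\Hom(H,Y^n)$. For $0\le p\le n$, let $\tau_p$ be $\tau$ with values in the $p$-th copy of $R$. For $1\le i\le n$, let $\iota_i$ be the inclusion of the $i$-th copy of $H$. Put $\iota_{pq}=\iota_{p+1}\cdots\iota_q$ and $\iota_{pp}=1$. A morphism $\varphi$ of $\Delta$ sends $\tau_p$ to $\tau_{\varphi(p)}$ and $\iota_{pq}$ to $\iota_{\varphi(p)\varphi(q)}$.

Extend the differential of $R^{\otimes(n+1)}$ to $Y^n$ by
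\begin{equation}\label{gauge}
[d,\iota_i]=\tau_{i-1}\iota_i-\iota_i\tau_i.
\end{equation}
This defines a derivation, because the $\tau_p$ have central values and vanish on $1$ and on $\bar H\cdot\bar H$. The equations $[d,\tau_p]=\tau_p^2$ give $d^2=0$. Telescoping gives $[d,\iota_{pq}]=\tau_p\iota_{pq}-\iota_{pq}\tau_q$, so $d$ commutes with the cosimplicial operators. Thus $Y=Y(\varepsilon)$ is a $1$-commutative cosimplicial monoid.

\begin{lemma}\label{ltheta}
The map $t=\tau+(1-\iota_1)u\colon H\to\Tot Y$ is a twisting cochain. The induced map $\theta\colon\bar\Omega H\to\Tot Y$ preserves the braces.
\end{lemma}
\begin{proof}
The coefficients of $u^0$, $u^1$, $u^2$ in $[d_{\rm tot},t]-t^2$ are
\begin{gather*}
[d,\tau]-\tau^2,\qquad
-[d,\iota_1]-(\tau_1-\tau_0)-\tau_0(1-\iota_1)+(1-\iota_1)\tau_1,\\
(1-\iota_2)-(1-\iota_1\iota_2)+(1-\iota_1)-(1-\iota_1)(1-\iota_2).
\end{gather*}
All three vanish, the second by \eqref{gauge}.

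Explicitly, $t(h)=\tau(h)-(-1)^{|h|}\iota_1(h)u$ for $h\in\bar H$. Let $H$ act on $\Tot Y$ by $h\cdot(yu^n)=(\iota_{0n}(h)y)u^n$. By $1$-commutativity,
$$h\cdot(yz)=\sum\pm\,(h_{(1)}\cdot y)(h_{(2)}\cdot z).$$
For $h,h'\in\bar H$ we have $h\cdot t(h')=(-1)^{|h|}t(hh')$, since $h$ acts by $0$ on $Y^0$ and $\tau(hh')=0$. By \eqref{arity1}, $t(h)\{y\}=-h\cdot y$, and the higher braces of $t(h)$ vanish. The same formulas hold in $\bar\Omega H$, which is the case $R=\k$, $\tau=0$. Together with \eqref{dist}, they determine all braces of products of the elements $t(h)$.
\end{proof}

\subsection{\sc The dg case}

\begin{lemma}\label{lcompl}
The map $\theta$ is a quasi-isomorphism in each of the following cases:
\begin{itemize}
\item[(a)] $\varepsilon$ is surjective, and its kernel is nilpotent as an associative algebra;
\item[(b)] $B$ lies in degrees $\le0$, and $\varepsilon$ is the projection to $H^0(B)$.
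\end{itemize}
\end{lemma}
\begin{proof}
It suffices to show that $j\colon B\to\Tot Y$, $j(b)=t[b]$, is a quasi-isomorphism. As a complex, $Y^n$ is the iterated two-sided bar construction $R\otimes H\otimes R\otimes\dots\otimes H\otimes R$. In this form, the cosimplicial complex $Y$ and the map $j$ are defined for any map of unital dg algebras $B\to R$, and they are natural in $R$.

Factor $\varepsilon$ as a semi-free extension of dg algebras $B\to R'$ followed by a quasi-isomorphism. Then $R'$ and $\bar R=R'/B$ are semi-free over $B$ on either side. There are levelwise quasi-isomorphisms
$$Y(B\to R)\longleftarrow Y(B\to R')\longrightarrow R'^{\,\otimes_B(\bullet+1)},$$
which take $j$ to the coaugmentation of the Amitsur complex on the right.

The rest is the standard description of its partial totalizations, compare [MNN, Section 2]. The normalized Amitsur complex is isomorphic to the complex spliced from the exact sequences
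$$0\to\bar R^{\otimes_Bn}\to\bar R^{\otimes_Bn}\otimes_BR'\to\bar R^{\otimes_B(n+1)}\to0.$$
Moreover, $\bar R\simeq L[1]$, where $L=\ker\varepsilon$. So the homotopy fibre of the map from $B$ to the quotient by $N^{\ge m}$ is the derived tensor power $L^{\otimes m}$ over $B$. The transition maps are induced by $L\to B$, and the homotopy fibre of $j$ is $\holim_mL^{\otimes m}$.

In case (a), let $L^c=0$. Then $L^{\otimes c}\to B$ is zero in the derived category of bimodules, so all $c$-fold transition maps are zero. In case (b), the cohomology of $L^{\otimes m}$ lies in degrees $\le-m$. In both cases the homotopy limit vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdg}]
Let $B$ be pro-nilpotent over $R$. The monoids $Y_m=Y(B/I_m\to R)$ form a tower of surjections. By Theorem \ref{tyoung} and Lemmas \ref{ltheta} and \ref{lcompl}, the towers $B/I_m$ and $\Tot Y_m$ are connected by levelwise quasi-isomorphisms of towers of non-unital $E_2$-algebras. Homotopy limits of algebras are computed on the underlying complexes, and both towers consist of surjections. Hence
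\begin{equation}\label{blim}
B\simeq\Tot\big(\lim Y_m\big).
\end{equation}
Now apply Proposition \ref{preal}.
\end{proof}

\begin{coroll}\label{cconn}
An $E_2$-algebra with $H^{>0}(B)=0$ has a model which is pro-nilpotent over $H^0(B)$. Hence it is of the form $C^\bullet(F)$.
\end{coroll}
\begin{proof}
Replace $B$ by its canonical truncation in degrees $\le0$, which is a subalgebra. By Lemma \ref{lcompl}(b), $\Tot Y$ is a model of $B$. It is pro-nilpotent over $Y^0=H^0(B)$ by Lemma \ref{lnec}.
\end{proof}

\begin{remark}\label{rnon}
Suppose that $B$ is pro-nilpotent over $R$, and that $1\in H^0(B)$ is a Gerstenhaber bracket. Then $H^\bullet(R)=0$, so $1-i$ is a coboundary for some $i\in I_1$. As $1-i$ is invertible, $B$ is acyclic. Since $[\partial_x,x]=1$, the Hochschild cochain complex of $\k[x]$ is not of the form $C^\bullet(F)$.
\end{remark}

\subsection{\sc The $\k$-linear case}
Let $B$ be a model as in Theorem \ref{tlin}(iii). Then $B^{>0}$ is a dg ideal, and $R=B/B^{>0}$ has zero braces. We identify $R$ with the graded subalgebra $B^0$, and take the projection for $\varepsilon$.

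Let $K\subset H$ be spanned by the words having an entry in $B^0$. It is a coideal. It is also an ideal: in a term of \eqref{gv}, an entry of degree $0$ either remains an entry or is an argument of a vanishing brace. Put
$$\mathcal K^n=\ker\big(Y^n\to R^{\otimes(n+1)}\otimes(H/K)^{\otimes n}\big),\qquad Y'=Y/(\mathcal K+d\mathcal K).$$
Then $Y'$ is a $1$-commutative cosimplicial monoid in internal degrees $\ge0$. Its term $Y'^1$ is the reduced two-sided bar construction of [Ch]. The next lemma requires no flatness over $R$.

\begin{lemma}\label{lchen}
The composite $\bar\Omega H\to\Tot Y\to\Tot Y'$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We first find a presentation of $T=\Tot Y'$, which is a direct sum totalization for degree reasons. The normalized complex of $R^{\otimes(\bullet+1)}$ is the universal differential envelope $\Omega_R$ of $R$. Decomposing $H=\k\oplus\bar H$ shows that $\bigoplus N^n(Y)u^n$ is freely generated over $\Omega_R$ by $\bar Hu$, as a graded algebra. We may take the $t(h)$ as generators instead. So this dg algebra is the coproduct of $\Omega_R$ and $\Omega H$.

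Normalization is exact. Hence $T$ is the quotient of this coproduct by the dg ideal generated by $Ku$, that is, by the elements $t(w)-\tau(w)$, $w\in K$. Write $\la b_1|\cdots|b_p\ra=t[b_1|\cdots|b_p]$. The relations say that $\la r\ra=r$ for $r\in R$, and that $\la w\ra=0$ for words $w\in K$ of length $\ge2$.

The differential of the first relation identifies the generator $dr$ of $\Omega_R$ with $\la dr\ra$. Consider the differential of the second. If $w$ has at least two entries in $R$, it gives only $\la r\ra\la r'\ra=\la rr'\ra$. If $w$ has exactly one such entry, it gives
\begin{equation}\label{rules}
\begin{aligned}
r\la b|v\ra&=\la rb|v\ra+\la dr|b|v\ra,\\
\la v|ar|b|v'\ra&=\la v|a|rb|v'\ra+\la v|a|dr|b|v'\ra,\\
\la v|a\ra r&=\la v|ar\ra-\la v|a|dr\ra.
\end{aligned}
\end{equation}
Here $a,b\in B^{>0}$, and $v,v'$ are possibly empty words in $B^{>0}$. The Leibniz relation of $\Omega_R$ follows from the first and third lines. So $T$ is generated over $R$ by multilinear symbols $\la b_1|\cdots|b_p\ra$ with $b_i\in B^{>0}$, subject only to \eqref{rules}.

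Define an operator $h$ of degree $-1$ on monomials by
$$h\big(r\la a\ra r'\la w\ra y\big)=(-1)^{|a|+1}\la rar'|w\ra y,$$
where $y$ is any monomial. Put $h=0$ on monomials with fewer than two symbols, and on those whose first symbol has length $\ge2$.

This respects \eqref{rules}. If a relation is applied to the first symbol, the term with $dr$ has length $\ge2$, and the other two terms have the same image. If it is applied to the second symbol, $h$ turns the first line into the second, and turns each of the other lines into a relation of the same kind. Later symbols are unaffected.

By \eqref{rules}, $T^{>0}$ is spanned by products of symbols without coefficients from $R$. On these, $h$ is the usual contraction of the cobar-bar complex of $B^{>0}$. If such a product $x$ has at least two entries in total, then $(d_{\rm tot}h+hd_{\rm tot})x-x$ consists of terms in which two entries have been multiplied, and these terms have fewer entries.

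The chain map $B\to T$, $b\mapsto\la b\ra$, is injective: a left inverse is the algebra map with $\la b\ra\mapsto b$ which kills longer symbols. The operator $h$ vanishes on its image. On $T/B$ the operator $d_{\rm tot}h+hd_{\rm tot}$ is the identity plus a locally nilpotent operator. It is therefore invertible, and $T/B$ is acyclic. As $B\to\bar\Omega H$ is a quasi-isomorphism, the lemma follows.
\end{proof}

It remains to remove the internal grading. We use the multiplicative Dold--Kan construction, compare [CC].

\begin{lemma}\label{ldk}
Let $X$ be a $1$-commutative cosimplicial monoid in internal degrees $\ge0$. There are Tot-equivalences of $1$-commutative cosimplicial monoids $X\to X'\leftarrow X''$, with $X''$ concentrated in internal degree $0$.
\end{lemma}
\begin{proof}
Let $\Xi^n$ be the exterior algebra on $\xi_0,\dots,\xi_n$ of degree $-1$, with $d\xi_i=1$. These form a commutative cosimplicial monoid. Let $X'^n$ be the part of $X^n\otimes\Xi^n$ of degree $\ge0$, and let $X''^n$ be its space of cocycles of degree $0$. Both are subalgebras. As $X^n\otimes\Xi^n$ is acyclic, $X''\to X'$ is a levelwise quasi-isomorphism.

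For $j\ge1$, the cosimplicial vector space $\Xi^{\bullet,-j}$ is acyclic. Indeed, its normalization, computed as the quotient by the images of the $\partial^i$ with $i\ge1$, has the basis $\xi_0\cdots\xi_{j-1}$ and $\partial^0(\xi_0\cdots\xi_{j-1})$. The part of $X'/X$ of internal degree $i$ is $\bigoplus_{j\ge1}X^{\bullet,i+j}\otimes\Xi^{\bullet,-j}$. It is acyclic by the Eilenberg--Zilber theorem. The bicomplex lies in the first quadrant, so $\Tot(X'/X)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlin}]
By Theorem \ref{tyoung} and Lemmas \ref{ltheta} and \ref{lchen}, $B\simeq\Tot Y'$. Apply Lemma \ref{ldk} to $Y'$, and then Proposition \ref{preal} to the constant tower on the resulting monoid $X''$.
\end{proof}

\section{\sc The identity functor of a monoidal dg category}\label{sid}
Here we prove Theorem \ref{tid}. We embed the target of a functor into a category whose non-unit objects are contractible. We then twist the associator so that the relations (R) single out the original target.

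\subsection{\sc The construction}
Let $B$ be pro-nilpotent over $\k$. In \eqref{blim} we then have $Y_m=H_m^{\otimes\bullet}$, for a tower of surjections of dg bialgebras $H_m=Y_m^1$.

Let $Z=\k[g^{\pm1}]\otimes\Lambda(\eta)$ be the dg bialgebra with
$$|g|=0,\quad|\eta|=-1,\quad d\eta=g-1,\quad\Delta g=g\otimes g,\quad\Delta\eta=\eta\otimes g+1\otimes\eta.$$
Its counit is a quasi-isomorphism. Let $F\colon C_0\to D$ be the functor attached in Section \ref{sreal} to the tower $(H_m\otimes Z)^{\otimes\bullet}$. By Proposition \ref{preal},
\begin{equation}\label{bplus}
B\simeq C^\bullet(F_+).
\end{equation}

Let $Z'$ be obtained from $Z$ by freely adjoining a non-commuting generator $\xi$ with $d\xi=1$. It is a contractible dg algebra. Putting $\Delta\xi=\xi\otimes1$ extends $\Delta$ to a coassociative map of dg algebras, without a counit. Hence
$$A'(S,m)=(H_m\otimes Z')^{\otimes|S|},\qquad A'(e)=\k$$
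is a lax monoidal functor on $W$, in which factorizations of letters act by $\Delta$. Put $D'=D(A')\supset D$, and denote the unit of $D'$ by $U$.

We write $g$ also for $(1\otimes g)^{\otimes n}$. Conjugation by $g$ permutes the monomial basis of $Z'^{\otimes n}$, and every monomial containing $\xi$ has an infinite orbit. Therefore
\begin{equation}\label{centr}
\text{the centralizer of $g$ in $(H_m\otimes Z')^{\otimes n}$ is $(H_m\otimes Z)^{\otimes n}$.}
\end{equation}

Let $C=C_0\sqcup D'$, with no morphisms between the two parts. Extend the tensor products of the parts by $v\otimes w=Fv\otimes w$ and $w\otimes v=w\otimes Fv$, for $v\in C_0$ and $w\in D'$. This is a strict monoidal dg category with unit $e\in C_0$.

Define a natural automorphism $J$ of its tensor product by $J_{v,U}=g\in\End(Fv)$ for $v\in C_0$, and $J=\id$ for all other pairs. It is natural because $g$ is group-like and $U$ is an isolated object. We keep the tensor product and the unit constraints, and twist the associator by $J$. That is, for a bracketing $b$ let $J_b$ be the composite of the $J$'s over its pairs of brackets. The new coherence isomorphism from $b$ to $b'$ is $J_{b'}J_b^{-1}$.

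From now on $C$ carries this associator. The associator remains trivial on the monoidal subcategories $C_0$ and $D'_+=D'\sqcup\{e\}$.

\subsection{\sc The relations}
Fix the objects in $n$ columns of $C$, but not the arrows. The coherence isomorphisms are automorphisms, so (R) is a condition on each such component of a cochain separately. We may assume that the objects increase along each column, and that at least one column lies in $D'$; otherwise there is no condition.

Let $\ell$ run over the letters of the {\it initial} words of the columns. Each later word of a column splits into the subwords refining these letters. So the complex of values is a tensor product $\bigotimes_\ell V_\ell$, where each $V_\ell$ is a positive tensor power of some $H_m\otimes Z'$. Likewise, the tensor product of the complexes of arrows is $\bigotimes_\ell P_\ell$, with $P_\ell=\k$ if the column of $\ell$ lies in $C_0$.

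Let $\ell$ belong to a column of length $k$ in $D'$. For $p=(p_0,\dots,p_k)\in\{0,1\}^{k+1}$, let $x_p\in P_\ell$ be the string whose $i$-th arrow is $g^{p_i-p_{i-1}}$. The two constant sequences give the same element, which we call $x_0$. Apart from this, the $x_p$ are linearly independent cocycles. Let $Q_\ell\subset P_\ell$ be their span.

\begin{lemma}\label{lrel}
On this component, (R) is equivalent to the equations
\begin{equation}\label{letter}
\Psi(x_p\otimes q)=g^{p_k}\,\Psi(x_0\otimes q)\,g^{-p_0}
\end{equation}
for all letters $\ell$ of the columns in $D'$, all $p$, and all $q\in\bigotimes_{\ell'\ne\ell}P_{\ell'}$. Here $g$ multiplies the factor $V_\ell$.
\end{lemma}
\begin{proof}
A column in $C_0$ decomposes only into strings in $C_0$, and gives no relation. Decompose a column in $D'$ into strings, as in (R). A non-trivial $J$ occurs only when a product of factors from $C_0$ is multiplied by $U$, and the result lies in $D'$. Hence $J_b$ acts by $1$ or by $g$ on each letter coming from a factor in $C_0$, and trivially on the other letters. On the former letters the string is a multiple of $x_0$. So \eqref{letter}, applied to one letter after another, implies (R).

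Conversely, fix $\ell$ and use five strings: any string in $D'$ for the letters to the left of $\ell$; the identity string at $U$; the string $x_0$ for $\ell$, taken in $C_0$; the identity string at $U$; and any string in $D'$ for the letters to the right. The bracketing $(U\otimes\ell)\otimes U$ contributes $1$, and $U\otimes(\ell\otimes U)$ contributes $g$. Choosing between them according to $p_i$ gives \eqref{letter}.
\end{proof}

\subsection{\sc Proof of Theorem \ref{tid}}
Restrict a cochain of $X(\Id_C)$ to the images under $F_+$ of columns of $(C_0)_+$. By \eqref{letter} with $p=(1,\dots,1)$, and by \eqref{centr}, its values lie in $D_+$. The associator is trivial on $D'_+$, so this restriction is a map of cosimplicial monoids $X(\Id_C)\to X(F_+)$. We may also restrict to $C_0$. Let $\mathbf 1$ be the full subcategory on $e$. We obtain
\begin{equation}\label{restr}
X(\Id_C)\longrightarrow X(\Id_{C_0})\times_{X(\Id_{\mathbf 1})}X(F_+).
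\end{equation}

We claim that \eqref{restr} is a levelwise quasi-isomorphism. The filtrations by the number of arrows are complete. So it suffices to treat one component at a time, with the internal differential alone. There are three cases.

(1) All columns lie in $C_0$. Then \eqref{restr} is an isomorphism on this component.

(2) Some column lies in $D'$, and some column lies in $C_0\setminus\{e\}$. The target has no such component. Let $\ell$ be a letter of the latter column. The equations \eqref{letter} do not involve $V_\ell$. Left multiplication by $\xi$ in one factor of $V_\ell$ therefore preserves them, and it contracts the component.

(3) All columns lie in $D'_+$, and some lie in $D'$. The subcomplexes $Q_\ell\subset P_\ell$ induce a finite filtration of the component. Choose graded complements to them. Then the equations \eqref{letter} decouple according to the set $\beta$ of letters whose argument is in $Q_\ell$. For $\ell\in\beta$ they say that the value on $x_0$ commutes with $g$ in $V_\ell$, and that it determines the values on all $x_p$. So the associated graded complex is
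$$\bigoplus_\beta\ \Hom\Big(\bigotimes_{\ell\notin\beta}P_\ell/Q_\ell,\ \ \bigotimes_{\ell\in\beta}V_\ell^{\,g}\otimes\bigotimes_{\ell\notin\beta}V_\ell\Big),$$
where $V_\ell^{\,g}$ is the centralizer of $g$. Each $V_\ell$ is contractible. So all summands are acyclic, except the one in which $\beta$ contains every letter. That summand is the quotient $\bigotimes_\ell V_\ell^{\,g}$ given by evaluation on $\bigotimes_\ell x_0$. By \eqref{centr}, it is the corresponding component of $X(F_+)$.

This proves the claim. The restriction $X(\Id_{C_0})\to X(\Id_{\mathbf 1})$ is surjective. It is a Tot-equivalence, since $C^\bullet(\Id_{\mathbf 1})\simeq\k$, and $C^\bullet(\Id_{C_0})\simeq\k$ by Proposition \ref{preal} for $X=\k$. Hence $X(\Id_C)\to X(F_+)$ is a Tot-equivalence. By \eqref{bplus}, $C^\bullet(\Id_C)\simeq B$. \qed

\section{\sc A finite-dimensional counterexample}\label{sex}

\subsection{\sc An algebra of dimension eight}
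Let $\Lambda=\k[x,t]/(x^2,t^2)$. Let $M$ be the $\Lambda$-bimodule with basis $m_1,\dots,m_4$, in which
$$xm_1=tm_2=m_3,\qquad xm_2=m_4,$$
and all other products of $x$ or $t$ with a basis vector, on either side, are zero. Let $\Lambda'=\Lambda\oplus M$ be the square-zero extension. Define a linear map $\phi\colon\Lambda'\to\Lambda'$ by
$$\phi(1)=0,\quad\phi(t)=m_1,\quad\phi(x)=m_2,\quad\phi(xt)=m_3,\quad\phi(M)=0.$$
Its Hochschild coboundary $\delta\phi(y,z)=y\phi(z)-\phi(yz)+\phi(y)z$ satisfies
\begin{equation}\label{dphi}
\delta\phi(t,\lambda)=\delta\phi(\lambda,t)=0\quad(\lambda\in\Lambda),\qquad\delta\phi(x,x)=m_4,
\end{equation}
as one checks on the basis $1,x,t,xt$.

Let $f\colon\Lambda'\to\k$ be the coefficient of $m_4$. It is invariant under conjugation by $1+t$. The centralizer of $1+t$ is spanned by $\Lambda$, $m_1$, $m_3$ and $m_4$. Hence
\begin{equation}\label{fx}
f(xy)=f(yx)=0\quad\text{if $y$ commutes with $1+t$.}
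\end{equation}

\subsection{\sc The category}
Put
$$A=\Lambda'\otimes\Lambda'\otimes\mathrm{Mat}_2(\k),\qquad\alpha=(1+t)\otimes(1+t)\otimes1.$$
The commutative subalgebra $\Lambda\otimes\Lambda\subset A$ contains $\alpha^{\pm1}$ and $R=\k[x]/(x^2)\otimes\k[x]/(x^2)$.

The category $C$ has the objects $e,a,b,c,ab,bc,w,0$. There are no morphisms between distinct objects, and
$$\End(a)=\End(ab)=R,\qquad\End(w)=A,\qquad\End(0)=0.$$
The other objects have endomorphisms $\k$. The object $e$ is a strict unit. The only non-zero products of other objects are
$$a\otimes b=ab,\qquad b\otimes c=bc,\qquad ab\otimes c=a\otimes bc=w.$$
On morphisms they are given by multiplication by scalars and by the inclusion $R\subset A$. The associator of $(a,b,c)$ is $\alpha$, and all other associators are identities. Naturality holds because $\alpha$ commutes with $R$. The pentagon holds because a product of four non-unit objects is $0$.

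The relations (R) involve only columns at $w$. For a cochain with one column they read
\begin{equation}\label{relw}
\Psi\big(r_k\alpha^{p_k-p_{k-1}},\dots,r_1\alpha^{p_1-p_0}\big)=\alpha^{p_k}\,\Psi(r_k,\dots,r_1)\,\alpha^{-p_0},
\end{equation}
where $r_i\in R$ and $p_i\in\{0,1\}$. Taking all $p_i=1$, we see that on arguments from $R$ the values of $\Psi$ lie in the centralizer $A^\alpha$.

Let $\Phi\colon A^\alpha\to\k$ be $f\otimes f$ applied to the $(1,1)$ matrix entry. Applying $f$ to one tensor factor of an entry of $y\in A^\alpha$ gives an element commuting with $1+t$, as $f$ is invariant. So by \eqref{fx}, $\Phi$ is a map of $R$-bimodules to the trivial bimodule $\k$.

Write $X=X(\Id_C)$. As $X^0=\k$ splits off, the projection $\Tot X\to X^1[-1]$ is a chain map. Restricting to $R\subset\End(w)$ and applying $\Phi$, we get a chain map
$$\pi\colon C^\bullet(\Id_C)\longrightarrow\Hoch^\bullet(R,\k)[-1].$$

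\subsection{\sc Proof of Theorem \ref{tex}}
With the matrix units $e_{ij}$, define linear maps $\phi_1,\phi_2\colon A\to A$ by
$$\phi_1(y\otimes z\otimes\mu)=\phi(y)\otimes z\otimes\mu e_{12},\qquad
\phi_2(y\otimes z\otimes\mu)=y\otimes\phi(z)\otimes\mu e_{21}.$$
Regard them as elements of $\hat X^1$ supported at $w$, and put $\kappa_i=\delta\phi_i$. On $\Lambda\otimes\Lambda$ we have
\begin{equation}\label{kappa}
\begin{aligned}
\kappa_1(y\otimes z,y'\otimes z')&=\delta\phi(y,y')\otimes zz'\otimes e_{12},\\
\kappa_2(y\otimes z,y'\otimes z')&=yy'\otimes\delta\phi(z,z')\otimes e_{21}.
\end{aligned}
\end{equation}
By \eqref{dphi}, $\kappa_i(\alpha,\lambda)=\kappa_i(\lambda,\alpha)=0$ for $\lambda\in\Lambda\otimes\Lambda$. The cocycle identity then gives, on $\Lambda\otimes\Lambda$,
$$\kappa_i(\alpha\lambda,\lambda')=\alpha\kappa_i(\lambda,\lambda'),\quad
\kappa_i(\lambda\alpha,\lambda')=\kappa_i(\lambda,\alpha\lambda'),\quad
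\kappa_i(\lambda,\lambda'\alpha)=\kappa_i(\lambda,\lambda')\alpha.$$
So $\kappa_i$ satisfies \eqref{relw}, and lies in $X^1$.

We extend $\kappa_i$ to a cocycle of $\Tot X$. All cochains below vanish if an arrow is an identity or a column lies at $e$. The operator $\partial$ preserves this property, as the unit is strict.

Put $\beta_i=\partial\phi_i$. It is supported on the pairs $(a,bc)$ and $(ab,c)$, where it equals $-\phi_i|_R$. No relations apply to these columns, so $\beta_i\in X^2$. The cofaces commute with $\delta$, so $\delta\beta_i=\partial\kappa_i$. The cochain $\partial\beta_i$ is supported on $(a,b,c)$. Up to a sign and conjugation by $\alpha$, it sends $r\in R$ to
$$\alpha\phi_i(r)\alpha^{-1}-\phi_i(r)=\big[r,\ \phi_i(\alpha)\alpha^{-1}\big].$$
This equality follows from $\kappa_i(\alpha,r)=\kappa_i(r,\alpha)=0$ and $\alpha r=r\alpha$. Hence $\partial\beta_i=\delta\gamma_i$, for a cochain $\gamma_i\in X^3$ supported on the columns of length $0$ at $(a,b,c)$. Finally, $\partial\gamma_i=0$, as products of four non-unit objects vanish. So, for suitable signs,
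$$z_i=\kappa_iu\pm\beta_iu^2\pm\gamma_iu^3$$
is a cocycle of degree $3$ in $C^\bullet(\Id_C)$.

By \eqref{arity1}, the component of the bracket $[z_1,z_2]$ in $X^1$ is $\pm(\kappa_1\kappa_2-\kappa_2\kappa_1)$. Here the product is the Hochschild cup product. By \eqref{kappa}, the values of $\kappa_2\kappa_1$ on $R$ are multiples of $e_{22}$, and $\Phi$ kills them.

Let $\chi$ be the normalized $2$-cocycle of $\k[x]/(x^2)$ with values in $\k$ and $\chi(x,x)=1$. It generates $\Ext^2_{\k[x]/(x^2)}(\k,\k)$. By \eqref{dphi} and \eqref{kappa}, and since $xm_4=m_4x=0$, the cochain $\Phi(\kappa_1\kappa_2|_R)$ is the cup product of the pullbacks of $\chi$ along the two projections $R\to\k[x]/(x^2)$. By the K\"unneth formula its class in $\Ext^4_R(\k,\k)$ is non-zero. Thus $\pi[z_1,z_2]$ is not a coboundary, and neither is $[z_1,z_2]$.

The bracket is the operation given by a class in $H_1(E_2(2);\k)$. This class maps to zero in $H_1(E_3(2);\k)=H_1(S^2;\k)=0$. So the bracket vanishes on the cohomology of any $E_3$-algebra. \qed

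\begin{remark}\label{rh3}
The relations (R) also affect deformations. Let $C$ have a single object $e$, with $\End(e)=R=\k[x]/(x^2)$. Take the trivial associator, and let both unit constraints be $1+x$.

Then (R) forces all cochains to be $R$-multilinear. So $C^\bullet(\Id_C)\simeq R$, and $H^3=0$. Yet $x^2=\hbar$ defines a non-trivial infinitesimal deformation of $C$ with the same unit constraints. In the monoidally equivalent strict category, with unit constraints $1$, this deformation does give a non-zero class in $H^3$.

Thus $C^\bullet(\Id_C)$ is not invariant under monoidal equivalence. The identification of $H^3$ with infinitesimal deformations in [PS, Theorem 6.3] needs a hypothesis such as strictness.
\end{remark}

\end{document}
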